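\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\s}{\mathsf{s}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\dd}{\mathsf{d}^*}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{Short Zero-Sum Sequences and the Ratio of the Davenport Constant to the Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite abelian group of rank $r$ and exponent $n$, and put $\kappa=(\D^*(G)-1)/n$. For every $p$-group we show that the Erd\H{o}s--Ginzburg--Ziv constant lies between $e^{-1}(6/5)^\kappa n$ and $2(4r/\kappa)^\kappa n$. For every finite abelian group we show that the least possible density of zero-sum subsequences of length $n$ is $e^{-\Theta(\kappa n)}$, with absolute constants. We also verify the Schmid--Zhuang conjecture for an infinite family of $2$-groups, by an argument that gives a short proof of the Kemnitz--Reiher theorem, and we determine $\eta$ and $\s$ for $C_2^m\oplus C_n$ for every $m$ and all large even $n$. The full Schmid--Zhuang conjecture is not settled here.
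\end{abstract}

\section{Introduction}

Consider a finite abelian group
\[G\cong C_{n_1}\oplus\cdots\oplus C_{n_r},\qquad 1<n_1\mid\cdots\mid n_r,\]
written additively, with rank $r$ and exponent $n=n_r$. A \emph{sequence} over $G$ is a finite list of its elements. We identify a subsequence with its set of positions and use set notation accordingly. A \emph{zero-sum} sequence is one whose terms add up to $0$. It is \emph{short} if its length lies in $[1,n]$.

\begin{defn}
Each of the following invariants is the least length that forces a sequence over $G$ to have a zero-sum subsequence of the stated kind.
\begin{itemize}
\item For the \emph{Davenport constant} $\D(G)$, the subsequence is nonempty.
\item For $\eta(G)$, it is short.
\item For the \emph{Erd\H{o}s--Ginzburg--Ziv constant} $\s(G)$, it has length $n$.
\end{itemize}
We also write $\dd(G)=\D^*(G)-1=\sum_i(n_i-1)$ and $\kappa=\kappa(G)=\dd(G)/n$.
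\end{defn}

Olson \cite{olson} proved that $\D(G)=\D^*(G)$ for $p$-groups. The other two invariants are much less well understood. They are known in rank two, where the essential step is Reiher's proof \cite{reiher} of Kemnitz's conjecture $\s(C_p^2)=4p-3$. Schmid and Zhuang proposed that the rank two formulas persist for $p$-groups of any rank, provided that $\kappa$ is small.

\begin{conj}[Schmid, Zhuang, {\cite[Conjecture~4.1]{sz}}]\label{conj:sz}
If $G$ is a $p$-group with $\D(G)\le 2n-1$, then $\eta(G)=2\D(G)-n$ and $\s(G)=2\D(G)-1$.
\end{conj}

\begin{thm}[Luo, \cite{luo}]\label{thm:luo}
The formula for $\eta$ in Conjecture~\ref{conj:sz} is true. Moreover, if $G$ is such a group, $p\nmid a$ and $G'=C_a\oplus G$, then $\eta(G')=2\D(G')-\exp(G')$.
\end{thm}

For odd $p$, upper bounds on $\s(G)$ in this range were given in \cite{sz} and sharpened by Girard and Zotova \cite{gz}. The formula for $\s$ would follow from Theorem~\ref{thm:luo} and Gao's conjectured identity $\s(G)=\eta(G)+n-1$ \cite{gao}. That identity does not hold for all groups: Wang and Zeng \cite{wz} showed that it fails for $C_2^7\oplus C_6$.

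Outside the range of Conjecture~\ref{conj:sz}, the general upper bounds are expressed through the rank. Alon and Dubiner \cite{ad95} bounded $\s(C_n^r)/n$ in terms of $r$, and the exponential bound they asked for was recently obtained.

\begin{thm}[Han, Zhang, \cite{hz}]\label{thm:hz}
For all $n$ and $r$ we have $\s(C_n^r)\le 4^rn$.
\end{thm}

Conjecture~\ref{conj:sz} suggests that the relevant parameter is $\kappa$, which can be far smaller than $r$. Our main result confirms this for all $p$-groups, up to a logarithmic factor in the exponent.

\begin{thm}\label{thm:main}
Let $G$ be a nontrivial finite abelian $p$-group, and let $\theta_i=(n_i-1)/n$. Then
\[\frac1e\Bigl(\frac65\Bigr)^{\kappa}<\frac{\s(G)}{n}<2\prod_{i=1}^r\Bigl(\frac4{\theta_i}\Bigr)^{\theta_i}\le 2\Bigl(\frac{4r}{\kappa}\Bigr)^{\kappa}.\]
The lower bound holds for every nontrivial finite abelian group.
\end{thm}

For bounded $\kappa$, the dependence on the rank is thus polynomial. For instance, $\s(C_3^n\oplus C_n)<32n^3$ when $n$ is a power of $3$, whereas Theorem~\ref{thm:hz} combined with the inductive method gives a bound exponential in $n$.

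For the corresponding counting problem we can remove both the logarithm and the restriction to $p$-groups.

\begin{defn}
Let $\pi(G)$ be the minimum of $\Pr(X_1+\cdots+X_n=0)$ over all independent, identically distributed (i.i.d.) random elements $X_1,\dots,X_n$ of $G$.
\end{defn}

Equivalently, $\pi(G)$ is the limit, as $N\to\infty$, of the least proportion of $n$-term subsequences that are zero-sum in a sequence of length $N$.

\begin{thm}\label{thm:count}
Every finite abelian group satisfies
\[8^{-\dd(G)}\le\pi(G)\le(5/6)^{\dd(G)}.\]
\end{thm}

We also prove two exact results. The first concerns Conjecture~\ref{conj:sz} itself.

\begin{thm}\label{thm:exact}
Let $p$ be any prime, let $G$ be a $p$-group, and let $q\ge1$ be a power of $p$ with $\D(G)\le 2n-q$. Then
\[\s(G)\le \D(G)+2n-q-1.\]
In particular, Conjecture~\ref{conj:sz} holds whenever $2n-\D(G)$ is a power of $p$.
\end{thm}

For odd $p$ the credit for this bound belongs to \cite{sz} and \cite{gz}, whose arguments follow Reiher's and exclude $p=2$. The contribution here is the case $p=2$ and a short proof that treats all primes alike.

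The second exact result concerns the family containing the counterexample of Wang and Zeng.

\begin{thm}\label{thm:binary}
For every $m\ge1$ and all sufficiently large even $n$,
\[\eta(C_2^m\oplus C_n)=n+2m\quad\text{and}\quad \s(C_2^m\oplus C_n)=2n+2m-1.\]
\end{thm}

Fan and Zhong \cite{fz} settled the cases $m=2,3$. Theorem~\ref{thm:luo} applies to these groups only when $n$ is divisible by a power of $2$ exceeding $m$.

Section~\ref{sec:tools} collects the results we quote. Theorems~\ref{thm:main} and~\ref{thm:count} are proved in Section~\ref{sec:main}, and the exact results in Sections~\ref{sec:large} and~\ref{sec:binary}. The last section describes what we have not been able to prove.

\section{Background and Tools}\label{sec:tools}

Write $X^g$ for the element of the group algebra $\F_p[G]$ corresponding to $g\in G$. If $G$ is a $p$-group with standard generators $e_1,\dots,e_r$, then setting $z_i=X^{e_i}-1$ gives
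\begin{equation}\label{eq:algebra}
\F_p[G]\cong\F_p[z_1,\dots,z_r]/(z_1^{n_1},\dots,z_r^{n_r}).
\end{equation}
In particular, any product of $\D^*(G)$ factors of the form $1-X^g$ vanishes.

\begin{lem}[Olson, \cite{olson}]\label{lem:olson}
Let $G$ be a $p$-group, let $q$ be a power of $p$, and let $S$ be a sequence over $G$ with $|S|\ge\D(G)+q-1$. Then
\[\sum_A(-1)^{|A|}\equiv0\pmod p,\]
where $A$ runs over the zero-sum subsequences of $S$ of length divisible by $q$, including the empty one.
\end{lem}

\begin{proof}
The sum is the coefficient of the identity in $\prod_{g\in S}(1-X^{(g,1)})$, and this product vanishes in $\F_p[G\oplus C_q]$.
\end{proof}

The lower bounds in our exact results come from the next lemma, together with the inequality $\s(G)\ge\eta(G)+n-1$ obtained by appending $n-1$ zeros to a sequence.

\begin{lem}[Edel, Elsholtz, Geroldinger, Kubertin, Rackham, {\cite[Lemma~3.2]{edel}}]\label{lem:lower}
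If $\exp(H)\mid n$, then $\eta(H\oplus C_n)\ge n+2\D(H)-2$.
\end{lem}

The remaining two results are used only in Section~\ref{sec:binary}.

\begin{thm}[Bovey, Erd\H{o}s, Niven, \cite{ben}]\label{thm:ben}
If a sequence of length $\ell\ge(k+1)/2$ over $C_k$ has no nonempty zero-sum subsequence, then some element occurs in it at least $2\ell-k+1$ times.
\end{thm}

\begin{thm}[Fan, Gao, Wang, Zhong, \cite{fgwz}]\label{thm:fgwz}
Let $H$ have exponent $q\ge2$, and let $G=H\oplus C_{kq}$ with $k\ge\max\{q|H|+1,\,4|H|+2q\}$. Then $\s(G)=\eta(G)+kq-1$.
\end{thm}

\section{Proof of the Main Result}\label{sec:main}

\subsection{Nilpotent Ideals}

The upper bound comes from linear dependencies modulo an ideal of $\F_p[G]$. For $G=C_p^r$ this is a polynomial method argument of the kind used by Zakharov \cite{zakharov} for the weak Erd\H{o}s--Ginzburg--Ziv constant. In that case it essentially recovers Theorem~\ref{thm:hz}, and we claim no novelty for the result or the method.

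Let $E_j$ denote the elementary symmetric polynomial of degree $j$ in $2n-1$ variables.

\begin{lem}\label{lem:identity}
Let $n$ be a power of $p$. In any commutative ring of characteristic $p$,
\[E_n(\mu+\nu_1,\dots,\mu+\nu_{2n-1})=\mu^n+E_n(\nu_1,\dots,\nu_{2n-1}).\]
\end{lem}

\begin{proof}
The left side equals $\sum_{j=0}^n\binom{2n-1-j}{n-1}\mu^{n-j}E_j(\nu_1,\dots,\nu_{2n-1})$. By Lucas's theorem, the binomial coefficient is $1$ modulo $p$ for $j\in\{0,n\}$, and $0$ modulo $p$ for $0<j<n$.
\end{proof}

\begin{prop}\label{prop:ideal}
Let $G$ be a $p$-group of exponent $n$, and let $J$ be an ideal of $\F_p[G]$ of codimension $M$ with $J^n=0$. Then $\s(G)\le(2n-2)M+1$.
\end{prop}

\begin{proof}
Let $S$ have length $(2n-2)M+1$, and associate with each term $g$ the vector $X^g$ in $\F_p[G]/J$. Successively remove subsequences $B_1,\dots,B_{2n-2}$, choosing $B_i$ so that its vectors form a basis for the span of the vectors of all terms still present. Each $B_i$ has at most $M$ terms, so some term $y$ is never removed.

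For each $i$ there is therefore a linear combination $\mu_i$ of the elements $X^g$ with $g\in B_i$ such that $\mu_i-X^y\in J$. Put $B_{2n-1}=\{y\}$ and $\mu_{2n-1}=X^y$. Since $J^n=0$, Lemma~\ref{lem:identity} gives
\[E_n(\mu_1,\dots,\mu_{2n-1})=X^{ny}=X^0.\]
The left side is a linear combination of elements $X^{g_1+\cdots+g_n}$ in which $g_1,\dots,g_n$ come from $n$ different $B_i$. One of these sums must be $0$.
\end{proof}

\begin{lem}\label{lem:weights}
Every nontrivial $p$-group $G$ has an ideal $J\subseteq\F_p[G]$ with $J^n=0$ and codimension at most $\prod_i(4/\theta_i)^{\theta_i}$.
\end{lem}

\begin{proof}
In \eqref{eq:algebra}, give $z_i$ the weight $\lambda_i=\log(1+1/\theta_i)$. Let $J$ be the ideal spanned by the monomials of weight greater than $\sum_i\lambda_i\theta_i$. A product of $n$ such monomials has weight greater than $\sum_i\lambda_i(n_i-1)$, so it is divisible by some $z_i^{n_i}$. Hence $J^n=0$.

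Each monomial $z^\alpha$ outside $J$ contributes at least $1$ to the sum
\[\sum_{\alpha\in\Z_{\ge0}^r}e^{\sum_i\lambda_i(\theta_i-\alpha_i)}
=\prod_i\frac{e^{\lambda_i\theta_i}}{1-e^{-\lambda_i}}
=\prod_i\frac{(1+\theta_i)^{1+\theta_i}}{\theta_i^{\theta_i}}.\]
Finally, $(1+\theta)\log(1+\theta)$ is convex and agrees with $\theta\log4$ at $0$ and $1$. So $(1+\theta)^{1+\theta}\le4^\theta$ on $[0,1]$.
\end{proof}

\subsection{The Invariant \texorpdfstring{$\pi$}{pi}}

Among any $\s(G)$ i.i.d.\ elements of $G$, some $n$ have sum zero. The union bound therefore gives
\begin{equation}\label{eq:sample}
\pi(G)\ge\binom{\s(G)}{n}^{-1}>\Bigl(\frac{n}{e\,\s(G)}\Bigr)^{n}.
\end{equation}

\begin{lem}\label{lem:prime}
For every prime $p$ we have $\pi(C_p^r)\ge8^{-r(p-1)}$.
\end{lem}

\begin{proof}
For $p=2$, the Cauchy--Schwarz inequality gives $\Pr(X_1=X_2)\ge2^{-r}$. Now let $p\ge3$. Since $(4/\theta)^\theta\le4$ on $(0,1]$, Proposition~\ref{prop:ideal} and Lemma~\ref{lem:weights} give $\s(C_p^{rt})<2p\cdot4^{rt}$ for every $t\ge1$. Taking the $t$-fold product of an extremal distribution on $C_p^r$ and using \eqref{eq:sample}, we get
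\[\pi(C_p^r)^t\ge\pi(C_p^{rt})\ge(2e\cdot4^{rt})^{-p}.\]
Letting $t\to\infty$ yields $\pi(C_p^r)\ge4^{-rp}$, and $4^p\le8^{p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We prove the lower bound by induction on $|G|$, the trivial group being immediate. Choose a prime $p\mid n_1$, and let $K=\{g\in G:pg=0\}$. Then $K\cong C_p^r$ and $G/K\cong\bigoplus_iC_{n_i/p}$. Consequently $G/K$ has exponent $n/p$, and
\[p\,\dd(G/K)+r(p-1)=\dd(G).\]
Divide $X_1,\dots,X_n$ into $p$ blocks of equal size, with sums $Y_1,\dots,Y_p$. By induction, each $Y_j$ lies in $K$ with probability at least $8^{-\dd(G/K)}$. Conditioned on all of these independent events, the $Y_j$ are i.i.d.\ elements of $K$. By Lemma~\ref{lem:prime},
\[\Pr(X_1+\cdots+X_n=0)\ge8^{-p\,\dd(G/K)}\,8^{-r(p-1)}=8^{-\dd(G)}.\]

For the upper bound we use sparse random vectors, as in the constructions of Bitz, Griffith, and He \cite{bgh}. Taking the coordinates independently, it suffices to find, for each $m\mid n$, a distribution on $C_m$ for which $n$ samples have sum zero with probability at most $(5/6)^{m-1}$. For $m\le5$ the uniform distribution works.

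For $m\ge6$, take $1$ with probability $m/(2n)$ and $0$ otherwise. The number $Z$ of ones satisfies $\Pr(Z=0)\le e^{-m/2}$ and $\Pr(Z\ge m)\le2^{-m}\,\mathbb{E}\,2^Z\le(\sqrt e/2)^m$. Since $\sqrt e/2<5/6$ and $(2/e)^6<1/5$,
\[\Pr(m\mid Z)\le\Bigl(\frac{\sqrt e}{2}\Bigr)^m\Bigl(1+\Bigl(\frac2e\Bigr)^m\Bigr)\le\Bigl(\frac56\Bigr)^{m-1}.\qedhere\]
\end{proof}

\subsection{Main Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any nontrivial $G$, Theorem~\ref{thm:count} and \eqref{eq:sample} give $n/(e\,\s(G))<(5/6)^\kappa$, which is the lower bound. For $p$-groups, the first upper bound follows from Proposition~\ref{prop:ideal} and Lemma~\ref{lem:weights}. The second follows from $\sum_i\theta_i=\kappa$ and the concavity of $\theta\log(4/\theta)$.
\end{proof}

\section{Groups of Large Exponent}\label{sec:large}

The proof of Theorem~\ref{thm:exact} counts pairs consisting of a zero-sum subsequence of length $2n$ and a small zero-sum subsequence of it. Its first step is an observation of Alon and Dubiner \cite{ad93}.

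\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $\D(G)\ge n$, we have $q\le n$, and hence $q\mid n$. Suppose that $S$ has length $\D(G)+2n-q-1$ and has no zero-sum subsequence of length $n$. All congruences below are modulo $p$.

First, $S$ has no zero-sum subsequence of length $3n$. Indeed, by Lemma~\ref{lem:olson}, any $3n-1$ terms of such a subsequence would contain a zero-sum subsequence of length $n$ or $2n$. Either that subsequence or its complement would be zero-sum of length $n$. As $|S|<4n$, every nonempty zero-sum subsequence of $S$ with length divisible by $n$ has length $2n$. Let $\mathcal T$ be the family of these subsequences.

If $B\subseteq S$ and $|B|\le n-q$, then $|S\setminus B|\ge\D(G)+n-1$. So Lemma~\ref{lem:olson} gives
\[\#\{T\in\mathcal T:T\cap B=\emptyset\}\equiv-1.\]
By inclusion--exclusion over the subsets $B$ of $A$,
\begin{equation}\label{eq:design}
\#\{T\in\mathcal T:A\subseteq T\}\equiv
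\begin{cases}-1&\text{if }A=\emptyset,\\ 0&\text{if }1\le|A|\le n-q.\end{cases}
\end{equation}

Now fix $T\in\mathcal T$ and a term $a$ of $T$. Let $\mathcal F(T)$ be the family of zero-sum subsequences of $T$ with length divisible by $q$. Complementation in $T$ divides $\mathcal F(T)$ into pairs, and the two lengths in a pair have the same parity. Each pair has exactly one member that avoids $a$. Since the length $n$ does not occur, each pair also has exactly one member of length at most $n-q$. Therefore
\begin{equation}\label{eq:half}
\sum_{\substack{A\in\mathcal F(T)\\|A|\le n-q}}(-1)^{|A|}
=\sum_{\substack{A\in\mathcal F(T)\\a\notin A}}(-1)^{|A|}\equiv0.
\end{equation}
Here the congruence is Lemma~\ref{lem:olson} applied to $T\setminus\{a\}$, which has length $2n-1\ge\D(G)+q-1$.

Sum \eqref{eq:half} over all $T\in\mathcal T$. By \eqref{eq:design}, the empty subsequence contributes $-1$ and every other $A$ contributes $0$. This gives $-1\equiv0$, a contradiction.

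If $q=2n-\D(G)$, the bound reads $\s(G)\le2\D(G)-1$. Writing $G=H\oplus C_n$, we have $\D(H)=\D(G)-n+1$. Lemma~\ref{lem:lower} then gives $\s(G)\ge\eta(G)+n-1\ge2\D(G)-1$, so equality holds throughout.
\end{proof}

Taking $G=C_p^2$ and $q=1$ gives $\s(C_p^2)=4p-3$.

\section{Extension to \texorpdfstring{$C_2^m\oplus C_n$}{C2\^{}m + Cn}}\label{sec:binary}

When $n$ is not a power of $2$, the congruences above are unavailable. We replace them by a statement about binary codes. For a family $R$ of vectors over $\F_2$, let $\rk R$ be the dimension of its span. For $T\subseteq R$, let $1_T\in\Z^R$ be its indicator vector.

\begin{lem}\label{lem:lattice}
Let $R$ be a finite family of vectors over $\F_2$ such that
\[|O|>2\bigl(\rk R-\rk(R\setminus O)\bigr)\]
for every nonempty $O\subseteq R$. Then the group $\Lambda$ generated by the vectors $1_T$, where $T\subseteq R$ is zero-sum, contains $2\Z^R$.
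\end{lem}

\begin{proof}
The zero-sum subsets of $R$ form a binary linear code $\mathcal C$. Its projection onto a nonempty set $O$ of coordinates has dimension
\begin{equation}\label{eq:projection}
|O|-\bigl(\rk R-\rk(R\setminus O)\bigr)>|O|/2.
\end{equation}
For $T,T'\in\mathcal C$ we have $2\cdot1_{T\cap T'}=1_T+1_{T'}-1_{T\triangle T'}\in\Lambda$. It therefore suffices to show that the vectors $1_{T\cap T'}$ generate $\Z^R$. If they do not, there are a prime $\ell$ and a nonzero $\psi\in\F_\ell^R$ with $\sum_{a\in T\cap T'}\psi_a=0$ for all $T,T'\in\mathcal C$.

If $\ell=2$, the projection of $\mathcal C$ onto the support $O$ of $\psi$ is self-orthogonal. Its dimension is then at most $|O|/2$, contrary to \eqref{eq:projection}.

Suppose that $\ell$ is odd. For $a\in R$, let $\chi_a(T)$ be $-1$ if $a\in T$ and $1$ otherwise. By \eqref{eq:projection} with $|O|\le2$, the $\chi_a$ are distinct nontrivial characters of $\mathcal C$. Taking $T=T'$ gives $\sum_a\psi_a(1-\chi_a)=0$. Linear independence of characters over $\F_\ell$ forces $\psi=0$, again a contradiction.
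\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Let $G=C_2^m\oplus C_n$, where $n=2k$ is large in terms of $m$. By Lemma~\ref{lem:lower} and Theorem~\ref{thm:fgwz}, it is enough to show that $\eta(G)\le n+2m$. Suppose that $S$ has length $n+2m$ and has no short zero-sum subsequence.

\emph{Step 1: most of $S$ behaves like one repeated element.}
By a \emph{pairing} we mean a maximal family of disjoint pairs of terms of $S$, the two terms of each pair being congruent modulo $2G$. Since $|G/2G|=2^{m+1}$, a pairing has $\ell\ge k-2^m$ pairs. Their sums lie in $2G\cong C_k$. These sums have no nonempty zero-sum subsequence, since a minimal one would use at most $k$ pairs. By Theorem~\ref{thm:ben}, in every pairing all the sums are equal, with at most $k-1-\ell<2^m$ exceptions.

Fix a pairing, and let $g$ be its common sum. We claim that some pair with sum $g$ consists of two equal elements. Suppose not. Since $k$ is large, we can choose $2^m$ disjoint couples of pairs with sum $g$, each couple lying in a single class modulo $2G$. In such a couple $\{a,b\},\{a',b'\}$ we have $a\ne b$, so one of $a+a'$ and $b+a'$ differs from $g$. Rearranging each couple accordingly gives a pairing with at least $2^m$ sums different from $g$ and at least $2^m$ sums equal to $g$. This is impossible, and the claim follows.

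Let $\{f,f\}$ be such a pair. Let $F$ consist of one of these copies of $f$ together with all the other pairs with sum $g=2f$. Then $|F|\ge n-2^{m+2}+1$, and $jf$ is a sum of exactly $j$ terms of $F$ for each $0\le j\le|F|$. The order of $f$ must therefore exceed $|F|\ge n/2$, so it equals $n$. Write
\[|F|=n-1-t,\qquad 0\le t\le2^{m+2},\]
and decompose $G=\langle f\rangle\oplus H$ with $H\cong C_2^m$.

\emph{Step 2: the remaining terms.}
Let $R=S\setminus F$, so that $|R|=2m+t+1$. Write each term $a$ of $R$ as $w_af+h_a$, where $w_a\in\Z$ and $h_a\in H$. Ranks below refer to the vectors $h_a$. Call $T\subseteq R$ a \emph{word} if $\sum_{a\in T}h_a=0$.

For a nonempty word $T$, let $\omega(T)\in[1,n]$ be congruent to $\sum_{a\in T}w_a$ modulo $n$. If $\omega(T)\ge\max\{t+1,|T|\}$, then $T$ together with $n-\omega(T)$ suitable terms of $F$ is a short zero-sum subsequence. Hence
\begin{equation}\label{eq:omega}
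1\le\omega(T)<\max\{t+1,|T|\}.
\end{equation}
Replace $R$ by a minimal subsequence satisfying $|R|\ge2\rk R+t+1$. By minimality, $R$ satisfies the hypothesis of Lemma~\ref{lem:lattice}. Let $\Lambda\supseteq2\Z^R$ be the group in that lemma.

\emph{Step 3: $\omega$ is given by integer weights.}
Since $|R|$ is bounded in terms of $m$, there are only finitely many possibilities for the family of words. So the integer relations $\sum_Tc_T1_T=0$ among the nonempty words are generated by relations with $\sum_T|c_T|$ bounded in terms of $m$. For each of these, $\sum_Tc_T\omega(T)$ is divisible by $n$ and is bounded in terms of $m$ by \eqref{eq:omega}. It therefore vanishes when $n$ is large.

Thus $\omega$ extends to a homomorphism $\Lambda\to\Z$ with $\omega(v)\equiv\sum_av_aw_a\pmod n$. As $n$ is even, $\omega_a=\frac12\,\omega(2\cdot1_{\{a\}})$ is an integer for each $a\in R$. Moreover, $\omega(T)=\sum_{a\in T}\omega_a$ for every nonempty word $T$.

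\emph{Step 4: conclusion.}
By \eqref{eq:omega}, the terms with $\omega_a\le0$ contain no nonempty word, so there are at most $\rk R$ of them. The set $R^+$ of terms with $\omega_a\ge1$ therefore has at least $\rk R+t+1$ elements. Let $T$ be a largest word in $R^+$. Then $R^+\setminus T$ is linearly independent, so $|T|\ge t+1$. But also $\omega(T)\ge|T|$, which contradicts \eqref{eq:omega}.
\end{proof}

\section{Towards a Bound Independent of the Rank}

Two gaps remain. The first is the formula for $\s$ in Conjecture~\ref{conj:sz}. At length $2\D(G)-1$, the congruence \eqref{eq:design} is available only for $|A|\le\D(G)-n$. This matches the range needed in \eqref{eq:half} only when $2n-\D(G)$ is a power of $p$.

The second is the dependence on $r$ in Theorem~\ref{thm:main}, together with the restriction to $p$-groups. In view of Theorem~\ref{thm:count}, we expect that neither is necessary.

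\begin{conj}\label{conj:new}
There is an absolute constant $C$ such that $\s(G)\le C^{\kappa(G)}\exp(G)$ for every finite abelian group $G$.
\end{conj}

By Theorem~\ref{thm:main}, this would be optimal apart from the value of $C$. We can prove it if a small proportion of the chosen terms may be reused.

\begin{prop}
Let $G$ be any finite abelian group, let $0<\varepsilon\le1$, and let $g_1,\dots,g_N$ be a sequence over $G$ with $N\ge(e/\varepsilon)\,8^{\kappa/\varepsilon}n$. Then there are indices $i_1,\dots,i_n$, taking more than $(1-\varepsilon)n$ distinct values, such that $g_{i_1}+\cdots+g_{i_n}=0$.
\end{prop}

\begin{proof}
Choose the indices independently and uniformly, and let $j=\lceil\varepsilon n\rceil$. The probability that at least $j$ of them repeat an earlier index is at most
\[\binom nj\Bigl(\frac nN\Bigr)^j<\Bigl(\frac{en}{\varepsilon N}\Bigr)^j\le8^{-\kappa n}.\]
By Theorem~\ref{thm:count}, the sum is zero with probability at least $8^{-\kappa n}$.
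\end{proof}

We do not know how to eliminate the last repetitions without increasing the length by more than a factor $C^\kappa$. Doing so would prove Conjecture~\ref{conj:new}.

\begin{thebibliography}{99}

\bibitem{ad93}
{\sc Alon, N., and Dubiner, M.}
Zero-sum sets of prescribed size.
In {\em Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~1}. J\'anos Bolyai Math. Soc., 1993, pp.~33--50.

\bibitem{ad95}
{\sc Alon, N., and Dubiner, M.}
A lattice point problem and additive number theory.
{\em Combinatorica 15} (1995), 301--309.

\bibitem{bgh}
{\sc Bitz, J., Griffith, S., and He, X.}
Exponential lower bounds on the generalized Erd\H{o}s--Ginzburg--Ziv constant.
{\em Discrete Math. 342} (2019).

\bibitem{ben}
{\sc Bovey, J.~D., Erd\H{o}s, P., and Niven, I.}
Conditions for a zero sum modulo $n$.
{\em Canad. Math. Bull. 18} (1975), 27--29.

\bibitem{edel}
{\sc Edel, Y., Elsholtz, C., Geroldinger, A., Kubertin, S., and Rackham, L.}
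Zero-sum problems in finite abelian groups and affine caps.
{\em Q. J. Math. 58} (2007), 159--186.

\bibitem{fgwz}
{\sc Fan, Y., Gao, W., Wang, L., and Zhong, Q.}
Two zero-sum invariants on finite abelian groups.
{\em European J. Combin. 34} (2013), 1331--1337.

\bibitem{fz}
{\sc Fan, Y., and Zhong, Q.}
On the Erd\H{o}s--Ginzburg--Ziv constant of groups of the form $C_2^r\oplus C_n$.
{\em Int. J. Number Theory 12} (2016), 913--943.

\bibitem{gao}
{\sc Gao, W.}
On zero-sum subsequences of restricted size II.
{\em Discrete Math. 271} (2003), 51--59.

\bibitem{gz}
{\sc Girard, B., and Zotova, S.}
The Erd\H{o}s--Ginzburg--Ziv constant of rank-two-like $p$-groups.
arXiv:2510.23543 (2025).

\bibitem{hz}
{\sc Han, D., and Zhang, H.}
On the Erd\H{o}s--Ginzburg--Ziv problem for $\mathbb{Z}_n^r$.
arXiv:2610.40095 (2026).

\bibitem{luo}
{\sc Luo, S.}
Short zero-sum sequences over abelian $p$-groups of large exponent.
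arXiv preprint (2016).

\bibitem{olson}
{\sc Olson, J.~E.}
A combinatorial problem on finite abelian groups, I.
{\em J. Number Theory 1} (1969), 8--10.

\bibitem{reiher}
{\sc Reiher, C.}
On Kemnitz' conjecture concerning lattice-points in the plane.
{\em Ramanujan J. 13} (2007), 333--337.

\bibitem{sz}
{\sc Schmid, W.~A., and Zhuang, J.}
On short zero-sum subsequences over $p$-groups.
{\em Ars Combin. 95} (2010), 343--352.

\bibitem{wz}
{\sc Wang, G., and Zeng, X.}
The equality $s(G)=\eta(G)+\exp(G)-1$ fails for $G=C_2^7\oplus C_6$.
arXiv:2611.01972 (2026).

\bibitem{zakharov}
{\sc Zakharov, D.}
Convex geometry and the Erd\H{o}s--Ginzburg--Ziv problem.
arXiv:2002.09892 (2020).

\end{thebibliography}

\end{document}
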